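\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Rem}{Rem}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\End}{End}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\cH}{\mathcal H}
\newcommand{\Hf}{\mathcal H^f}
\newcommand{\sH}{\mathsf H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\mt}{\mathfrak t}
\newcommand{\ms}{\mathfrak s}

\begin{document}

\title[Forms on cyclotomic Hecke-Clifford algebras]{A direct approach to
(super)symmetrizing forms and Schur elements of cyclotomic Hecke-Clifford
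algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Li and Shi on symmetrizing and
supersymmetrizing forms of cyclotomic Hecke-Clifford algebras, and on the Schur
elements of these algebras and of cyclotomic Sergeev algebras. At even level
the supertrace identity is checked on generators, using two Clifford
subalgebras and an anti-automorphism exchanging them. The odd-level form is
obtained from the even-level one by multiplying by a single element. No
representation theory enters this part, and it is valid over any commutative
ring. It also gives an unconditional symmetrizing form when the cyclotomic
polynomial has the extra factor $X_1^2-1$. The Schur elements are then read off
from the zeros and poles of one rational function.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

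Affine Hecke-Clifford algebras were defined by Jones and Nazarov \cite{JN}.
Their cyclotomic quotients are due to Brundan and Kleshchev \cite{BK}, who
proved a basis theorem for them and showed that they are Frobenius algebras.
Ordinary cyclotomic Hecke algebras have a stronger property: they are symmetric
\cite{MM}, and their Schur elements are given by product formulae
\cite{GIM,HLL}. With Clifford generators present, the natural Frobenius form is
in general neither a trace nor a supertrace.

Wan and Wang \cite{WW} found a symmetrizing form for the generic algebra of
level one, and Li and Shi \cite{LS1} settled the degenerate case, that of
cyclotomic Sergeev algebras. In \cite{LS}, Li and Shi showed how to correct the
Frobenius form of a cyclotomic Hecke-Clifford algebra, and they computed the
resulting Schur elements. Their proof evaluates the Frobenius form on a
seminormal basis of the semisimple algebra. It needs a branching rule for that
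basis, a reduction of the Clifford indices, and the solution of Cauchy-type
linear systems in five cases. The trace identities are deduced at the end, by
specialization. In this paper we prove the trace identities first, from the
defining relations. Once they are known, little work remains to find the Schur
elements.

\subsection{Main results}

Let $R$ be a commutative ring, let $\epsilon\in R$ and $n\geq1$, and let
$\cH=\cH(n)$ be the affine Hecke-Clifford algebra of \S\ref{ss:affine}. Fix a
monic polynomial $p$ over $R$ of degree $m\geq0$. We consider the quotient
$\Hf$ of $\cH$ by one of the following elements $f$, of level $r\geq1$. The last
column lists an element $u$ attached to each case.
\begin{align}
f&=p(X_1+X_1^{-1}), & r&=2m, & u&=Z^m,\label{f0}\\
f&=(X_1-1)\,p(X_1+X_1^{-1}), & r&=2m+1, & u&=Z^mU,\label{f1}\\
f&=(X_1^2-1)\,p(X_1+X_1^{-1}), & r&=2m+2, & u&=Z^{m+1}.\label{f2}
\end{align}
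Here and below,
\[
Z=X_1\cdots X_n,\qquad U=\prod_{j=1}^n(1+X_j),\qquad
\Delta=\prod_{j=1}^n(X_j^{-1}-X_j).
\]
The algebra $\Hf$ has a basis $X^\alpha C^\beta T_w$ with $0\leq\alpha_j<r$.
Let $\tau(a)$ be the coefficient of $1$ in $a$, and put
\[
t(a)=\tau(au)\qquad(a\in\Hf).
\]

\begin{thm}\label{thm:forms}
\textup{(i)} For $f$ in \eqref{f0}, $t$ is a supersymmetrizing form on $\Hf$.
If $\Delta$ is invertible in $\Hf$, then $a\mapsto t(\Delta a)$ is a
symmetrizing form.

\textup{(ii)} For $f$ in \eqref{f1}, $t$ is a trace on $\Hf$. If $U$ is
invertible in $\Hf$, then $t$ is a symmetrizing form.

\textup{(iii)} For $f$ in \eqref{f2}, $t$ is a symmetrizing form on $\Hf$.
\end{thm}

Parts (i) and (ii) contain \cite[Theorem 1.1]{LS}, and $t$ is the form denoted
$t_{r,n}$ there. In that paper $R$ is a domain of characteristic different from
$2$, and
\begin{equation}\label{params}
\epsilon=q-q^{-1},\qquad p(\xi)=\prod_{l=1}^m\bigl(\xi-\mathtt q(Q_l)\bigr),
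\qquad \mathtt q(\iota)=2\,\frac{q\iota+(q\iota)^{-1}}{q+q^{-1}},
\end{equation}
where $q\ne\pm1$, $q+q^{-1}$ and the $Q_l$ are units. Case \eqref{f2} is left
out of \cite{LS}; our argument covers it with no extra work.

For the second result we work over an algebraically closed field $\K$ of
characteristic different from $2$, with parameters \eqref{params}. We also
include the cyclotomic Sergeev algebras with their standard forms. Under the
separation condition all these algebras are semisimple, and their simple
modules $D(\lambda)$ are labelled by tuples $\lambda$ of ordinary and strict
partitions. Write $y(\alpha)=\mathtt q(\res\alpha)$ for a box $\alpha$, and let
$\ell_\lambda$ be the number of diagonal boxes in the strict components of
$\lambda$. If a standard tableau builds $\lambda$ through the shapes
$\lambda_k=\lambda_{k-1}\cup\{\alpha_k\}$, set
\begin{equation}\label{kappa}
\kappa_\lambda=\prod_{k=1}^n
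\frac{\prod_{\beta\in\Rem^\circ(\lambda_{k-1})}\bigl(y(\alpha_k)-y(\beta)\bigr)}
{\prod_{\alpha\in\Add(\lambda_{k-1})\setminus\{\alpha_k\}}
\bigl(y(\alpha_k)-y(\alpha)\bigr)},
\end{equation}
where $\Rem^\circ$ is the set of removable boxes that are not diagonal. The
remaining notation is explained in \S\ref{ss:modules}. In particular,
$\zeta(\alpha)$ is an eigenvalue of $X_j^{-1}-X_j$, or of $x_j$, whose sign
fixes the parity of $D(\lambda)$.

\begin{thm}\label{thm:schur}
Assume the separation condition. Then $\kappa_\lambda$ is nonzero and does not
depend on the tableau, and the Schur element $s_\lambda$ of $D(\lambda)$ is as
follows.

\textup{(i)} For the cyclotomic Hecke-Clifford algebra,
\[
s_\lambda=\kappa_\lambda^{-1}\prod_{\alpha\in\lambda}\zeta(\alpha)
\quad\text{in case \eqref{f0}},\qquad
s_\lambda=2^{-\lceil\ell_\lambda/2\rceil}\kappa_\lambda^{-1}
\quad\text{in cases \eqref{f1}, \eqref{f2}}.
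\]

\textup{(ii)} For the cyclotomic Sergeev algebra,
\[
s_\lambda=2^n\kappa_\lambda^{-1}\prod_{\alpha\in\lambda}\zeta(\alpha)
\quad\text{at even level},\qquad
s_\lambda=2^{n-\lceil\ell_\lambda/2\rceil}\kappa_\lambda^{-1}
\quad\text{at odd level}.
\]
\end{thm}

This is \cite[Theorem 1.2]{LS}, extended to \eqref{f2}. One sign in the
even-level Sergeev formula is discussed in Remark~\ref{rem:sign}.

\subsection{Method and related work}

We replace $X_j$ by the odd involution $D_j=C_jX_j$. This presentation of $\cH$
and the symmetry that it reveals are due to Savage \cite[\S7]{Sa}. Our main
observation is that the monomials in a suitably shifted basis of $\Hf$ span an
alternating product of the two Clifford algebras generated by the $C_j$ and by
the $D_j$. The generators $T_i$ can be moved through this product one factor at
a time, and this reduces the trace identity for $T_i$ to the one in the
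Iwahori-Hecke algebra.

Beyond standard facts on Iwahori-Hecke algebras, the proof of
Theorem~\ref{thm:forms} imports only the basis theorem of \cite{BK} over
$\mathbb C$. Theorem~\ref{thm:schur} concerns the simple modules of
\cite{SW,LS2} and the Sergeev forms of \cite{LS1}; the facts we need about them
are listed in \S\ref{ss:modules}. No result of \cite{LS} is used.

Computing the weights of a trace recursively along a tower of algebras is a
familiar strategy; see \cite{OP,HLL} for cyclotomic Hecke algebras. The
rational function in Proposition~\ref{prop:weights} is an analogue of Kerov's
generating function for transition probabilities \cite{Ke}. It takes the place
of the Cauchy-type determinants of \cite{HLL,LS}.

Among later developments, Shi \cite{Sh} converted the Schur element formulae
into closed ones and applied them to semisimplicity. Li and Shi \cite{LS3}
found the Nakayama automorphisms of cyclotomic quiver Hecke superalgebras by
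means of the Kac-Moody $2$-supercategory. Mathas and Stroppel \cite{MS} studied
trace forms on a class of algebras containing the cyclotomic Sergeev algebras.
Our arguments are independent of these papers.

Section~\ref{s:prelim} sets up the two Clifford subalgebras, and
Section~\ref{s:frob} deals with non-degeneracy. Theorem~\ref{thm:forms} is
proved in Sections~\ref{s:even} and~\ref{s:odd}, and Theorem~\ref{thm:schur} in
Section~\ref{s:schur}.

\section{Preliminaries}\label{s:prelim}

\subsection{(Super)symmetric superalgebras and Schur elements}

Let $t$ be an even linear form on a superalgebra $A$, that is, one vanishing on
$A_{\bar1}$. We call $t$ a \emph{trace} if $t(ab)=t(ba)$, and a
\emph{supertrace} if $t(ab)=(-1)^{|a||b|}t(ba)$, for all homogeneous $a,b$. If
$A$ is free of finite rank and the Gram determinant of $(a,b)\mapsto t(ab)$ is
a unit, we speak of a \emph{symmetrizing} or \emph{supersymmetrizing form}.

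Let $A$ be split semisimple over $\K$. The Schur elements $s_V\in\K^*$ of the
simple modules $V$ are determined by
\begin{equation}\label{expansion}
t=\sum_V\frac{\tr_V}{2^{\delta(V)}s_V}\qquad\text{or}\qquad
t=\sum_V\frac{\str_V}{s_V}.
\end{equation}
The first expansion is for a symmetrizing form, with $\delta(V)=0$ or $1$ for
$V$ of type $\mathtt M$ or $\mathtt Q$ \cite[Proposition 5.4]{WW}. The second
is for a supersymmetrizing form, and we need it only when all $V$ have type
$\mathtt M$. It holds because every supertrace on $\End_\K(V)$ is a multiple of
$\str_V$. It agrees with the definition by averaging in \cite{LS}: the basis
dual to the matrix units $E_{ij}$ is $(-1)^{|j|}s_VE_{ji}$, so that
$\sum_b(-1)^{|b|}b^\vee\varphi b=s_V\str(\varphi)$ for even
$\varphi\in\End_\K(V)$.

\subsection{The affine Hecke-Clifford algebra}\label{ss:affine}

The superalgebra $\cH$ has even generators $T_1,\dots,T_{n-1}$,
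$X_1^{\pm1},\dots,X_n^{\pm1}$ and odd generators $C_1,\dots,C_n$. The $T_i$
satisfy the braid relations and $T_i^2=\epsilon T_i+1$. The $X_j$ commute, and
$T_i$ commutes with $X_j$ and $C_j$ for $j\neq i,i+1$. The other relations are
\begin{gather}
C_j^2=1,\quad X_jC_j=C_jX_j^{-1},\quad C_jC_k=-C_kC_j,\quad X_jC_k=C_kX_j
\quad(j\ne k),\notag\\
T_iC_i=C_{i+1}T_i,\qquad
T_iX_i=X_{i+1}T_i-\epsilon(X_{i+1}+C_iC_{i+1}X_i).\label{TX}
\end{gather}
Let $\sH$ be the subalgebra generated by the $T_i$. It is spanned by the $T_w$,
$w\in\mathfrak S_n$. In the Iwahori-Hecke algebra, the coefficient of $1$ in
$T_vT_{w^{-1}}$ is $\delta_{v,w}$, so the coefficient of $1$ is a trace
\cite[Proposition 8.1.1]{GP}. We write $\bar T_i=\epsilon-T_i=-T_i^{-1}$.

Put $D_j=C_jX_j$, so that $X_j=C_jD_j$ and $X_j^{-1}=D_jC_j$. Multiplying the
last relation in \eqref{TX} on the left by $C_{i+1}$ turns it into
$T_i^{-1}D_i=D_{i+1}T_i^{-1}$. Hence $\cH$ is presented by the $T_i,C_j,D_j$ as
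follows (cf.\ \cite[Definition 7.1, Lemma 7.2]{Sa}). The $T_i$ satisfy the
Hecke relations, the $C_j$ and $D_j$ are involutions, odd generators with
different indices anticommute, $T_i$ commutes with $C_j,D_j$ for $j\neq i,i+1$,
and
\[
T_iC_i=C_{i+1}T_i,\qquad D_iT_i=T_iD_{i+1}.
\]
Two consequences are visible. The $T_i$, $C_1$ and $D_1$ generate $\cH$. Also,
there is an anti-automorphism $*$, with $(ab)^*=b^*a^*$, such that
\[
T_i^*=T_i,\qquad C_j^*=D_j,\qquad D_j^*=C_j.
\]
It fixes every $X_j$, and therefore descends to $\Hf$.

Abbreviate $T=T_i$, and write the indices $i,i+1$ as $1,2$. The quadratic
relation gives
\begin{equation}\label{one}
\begin{aligned}
TC_1&=C_2T,& TC_2&=C_1T-\epsilon(C_1-C_2),\\
TD_2&=D_1T,& TD_1&=D_2T+\epsilon(D_1-D_2).
\end{aligned}
\end{equation}
Applying these twice, we get
\begin{equation}\label{two}
\begin{gathered}
TC_1C_2=C_1C_2\bar T+\epsilon,\qquad TD_1D_2=D_1D_2\bar T-\epsilon,\\
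T(C_1D_2+D_1C_2)=(C_1D_2+D_1C_2)\bar T.
\end{gathered}
\end{equation}

\subsection{Cyclotomic quotients}

Let $W$ be the infinite dihedral group on involutions $C,D$, and put $X=CD$.
Then $X^a$ has length $2|a|$ and $X^aC$ has length $|2a+1|$. Let
$\omega_r=\cdots CDC$ be the alternating word of length $r$ ending in $C$. Its
proper subwords represent exactly the elements of length less than $r$. These
elements, together with $\omega_r$, are the $X^aC^b$ with $-r/2\leq a<r/2$ and
$b\in\{0,1\}$.

For $g\in W$ let $g^{(j)}$ be the same word in $C_j,D_j$. Up to sign, the
monomials $X^\alpha C^\beta$, $\alpha\in\Z^n$, $\beta\in\Z_2^n$, are the
products $g_1^{(1)}\cdots g_n^{(n)}$. Let $V_r\subseteq\cH$ be the span of the
monomials with $-r/2\leq\alpha_j<r/2$ for all $j$. Let $V'_r$ be the span of
all of these except $\pm\omega_r^{(1)}\cdots\omega_r^{(n)}$. When $r=2m$, the
omitted monomial is $Z^{-m}$.

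\begin{lem}\label{lem:key}
We have $\sH V_r\subseteq V_r\sH$ and $\sH V'_r\subseteq V'_r\sH$. If $r=2m$,
then $T_iZ^{-m}-Z^{-m}T_i\in V'_r\sH$ for all $i$.
\end{lem}

\begin{proof}
Let $\cC$ be the span of the $C^\beta$, and let $\cC'$ be the span of those
other than $\mathbf C=C_1\cdots C_n$. Define $\cD$, $\cD'$ and $\mathbf D$ in
the same way from the $D_j$. Consider a product of $r$ monomials taken
alternately from $\cC$ and $\cD$, the last from $\cC$. Sorting its letters by
index gives $\pm g_1^{(1)}\cdots g_n^{(n)}$, where the $g_j$ are arbitrary
subwords of $\omega_r$. Some $g_j$ is a proper subword exactly when some factor
differs from $\mathbf C$ and $\mathbf D$. Thus
\[
V_r=\cdots\cC\,\cD\,\cC\qquad(r\text{ factors}),
\]
and $V'_r$ is the sum of the $r$ products obtained by priming one factor.

By \eqref{one}, moving $T_i$ past a product of $k$ of the $C_j$ yields products
of $k$ of the $C_j$ followed by elements of $\sH$. Hence
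$\sH\cC\subseteq\cC\sH$ and $\sH\cC'\subseteq\cC'\sH$, and likewise for $\cD$
and $\cD'$. This proves the two inclusions.

By \eqref{two}, $T_i\mathbf D\in\mathbf D\bar T_i+\cD'$ and
$\bar T_i\mathbf C\in\mathbf CT_i+\cC'$. Move $T_i$ through
$(\mathbf D\mathbf C)^m=\pm Z^{-m}$ from left to right. It comes out as $T_i$,
and every error term has a primed factor, so lies in $V'_r\sH$.
\end{proof}

The next statement is the basis theorem of Brundan and Kleshchev. They work
over a field, so we explain the passage to $R$.

\begin{lem}\label{lem:basis}
The elements $X^\alpha C^\beta T_w$ with $\alpha\in\{0,\dots,r-1\}^n$,
$\beta\in\Z_2^n$ and $w\in\mathfrak S_n$ form an $R$-basis of $\Hf$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:key}, the image of $V_r\sH$ in $\Hf$ is stable under left
multiplication by the $T_i$. It is also stable under $C_1$ and $D_1$. Indeed,
these change only the exponents of $X_1$ and $C_1$, and $f=0$ expresses any
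power of $X_1$ in terms of any $r$ consecutive powers. So this image is a left
ideal containing $1$. Multiplying by $Z^{\lfloor r/2\rfloor}$ shows that the
given elements span $\Hf$.

They are linearly independent when $R=\mathbb C$ and $\epsilon=q-q^{-1}$ with
$q$ not a root of unity \cite[Theorem 3.6]{BK}. The polynomial ring over $\Z$
in $\epsilon$ and the coefficients of $p$ embeds in $\mathbb C$, with $q$
transcendental. So the lemma holds over that ring, and over every $R$ by base
change.
\end{proof}

\section{The Frobenius form}\label{s:frob}

Over an algebraically closed field, $\tau$ is non-degenerate by
\cite[Corollary 3.14]{BK}. A triangularity argument gives what we need over
$R$.

\begin{lem}\label{lem:nondeg}
If $t$ is a trace or a supertrace, and $u$ is invertible in $\Hf$, then the
Gram determinant of $t$ is a unit.
\end{lem}

\begin{proof}
Reducing modulo maximal ideals, we may assume that $R$ is a field. Let
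$\mathcal F=\cC\sH$, a subalgebra of $\Hf$. Then
$\Hf=\bigoplus_\alpha X^\alpha\mathcal F$ with $\alpha\in\{0,\dots,r-1\}^n$.
Let $\pi\colon\Hf\to\mathcal F$ be the projection onto the summand $\alpha=0$.
It is right $\mathcal F$-linear, and $\tau=\tau\circ\pi$.

If the last nonzero entry $\gamma_k$ of $\gamma\in\Z^n$ satisfies
$0<\gamma_k<r$, then $\pi(X^\gamma)=0$. To see this, expand
$X_1^{\gamma_1}\cdots X_{k-1}^{\gamma_{k-1}}$ in the basis of rank $k-1$ and
multiply on the left by $X_k^{\gamma_k}$.

Now let $0\ne a=\sum X^\alpha a_\alpha$ with $a_\alpha\in\mathcal F$. Choose
the smallest $\alpha$ with $a_\alpha\ne0$, in the lexicographic order that
compares last entries first. Then $\pi(X^{-\alpha}a)=a_\alpha$. Write
$a_\alpha=\sum_vc_vT_v$ with $c_v\in\cC$, and take $w$ of maximal length with
$c_w\neq0$. By \eqref{one}, the coefficient of $T_w$ in $a_\alpha C^\beta$ is
$\pm c_wC^{w\beta}$, which has nonzero constant term for a suitable $\beta$.
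With $b=C^\beta T_{w^{-1}}$ we obtain
\[
t(a\cdot bu^{-1}X^{-\alpha})=t(X^{-\alpha}abu^{-1})=\tau(X^{-\alpha}ab)
=\tau(a_\alpha b)\neq0.\qedhere
\]
\end{proof}

\section{(Super)symmetrizing forms at even level}\label{s:even}

\noindent\textbf{In this section $f$ is as in \eqref{f0}, so $r=2m$.}

\begin{prop}\label{prop:even}
The form $t$ is a supertrace, and $t(a)=\tau(Z^ma)$ for all $a\in\Hf$.
\end{prop}

\begin{proof}
Put $t'(a)=\tau(Z^ma)$. This even form is the coefficient of $Z^{-m}$ with
respect to the basis
\begin{equation}\label{shifted}
X^\alpha C^\beta T_w,\qquad -m\leq\alpha_j<m.
\end{equation}
It suffices to show that $t'$ is a supertrace, for then
$t(a)=t'(Z^{-m}aZ^m)=t'(a)$. The homogeneous $x$ satisfying
$t'(xa)=(-1)^{|x||a|}t'(ax)$ for all homogeneous $a$ are closed under
multiplication. So we need only consider $x=T_i,C_1,D_1$. For the last two, as
$t'$ is even, the identity follows from $t'(xa)=-t'(ax)$ for all $a$.

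\emph{The generator $T_i$.} If $a\in V_r'\sH$, then $T_ia$ and $aT_i$ lie in
$V_r'\sH$ by Lemma~\ref{lem:key}, and $t'$ vanishes on both. If $a=Z^{-m}h$
with $h\in\sH$, the same lemma gives
\[
t'(T_ia)=t'(Z^{-m}T_ih)=\tau(T_ih)=\tau(hT_i)=t'(aT_i).
\]

\emph{The generator $C_1$.} Let $a$ be a basis element \eqref{shifted}. Write
$w=s_{k-1}\cdots s_1v$, where $k=w(1)$, $v(1)=1$ and the lengths add. Then
$T_wC_1=C_kT_w$. So $aC_1$ is again a basis element up to sign, and $t'(aC_1)$
is $1$ if $a=Z^{-m}C_1$ and $0$ otherwise. On the other hand,
\[
C_1a=X_1^{-\alpha_1}X_2^{\alpha_2}\cdots X_n^{\alpha_n}\,C_1C^\beta T_w.
\]
If $\alpha_1>-m$, this is a basis element other than $Z^{-m}$. If
$\alpha_1=-m$, the relation $f=0$ replaces $X_1^m$ by $-X_1^{-m}$ plus a
combination of the $X_1^j$ with $|j|<m$. Hence $t'(C_1a)$ is $-1$ if
$a=Z^{-m}C_1$ and $0$ otherwise.

\emph{The generator $D_1$.} The map $*$ fixes $Z^{-m}$. It preserves the length
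of words in $C_j,D_j$, and hence preserves $V'_r$. For a basis element $gT_w$
with $g=X^\alpha C^\beta$, the first step gives
\[
t'\bigl((gT_w)^*\bigr)=t'(T_{w^{-1}}g^*)=t'(g^*T_{w^{-1}})=t'(gT_w).
\]
Thus $t'$ is $*$-invariant, and
$t'(D_1a)=t'(a^*C_1)=-t'(C_1a^*)=-t'(aD_1)$.
\end{proof}

To pass from supertraces to traces we use $\Delta$. The last assertion of the
next lemma is for Section~\ref{s:odd}.

\begin{lem}\label{lem:normal}
In $\cH$ we have $a\Delta=(-1)^{|a|}\Delta a$ for homogeneous $a$.
Consequently, if $\varphi$ is a supertrace on $\cH$, then
$a\mapsto\varphi(\Delta a)$ is a trace. Moreover, $P\cH=\cH P$ for
$P=\prod_j(1-X_j)$ and for $P=\prod_j(1-X_j^2)$.
\end{lem}

\begin{proof}
Let $E^\pm=(C_1\pm D_1)\cdots(C_n\pm D_n)$. Adding the identities \eqref{two}
with the appropriate signs gives $T_iE^\pm=E^\pm\bar T_i$, and equivalently
$\bar T_iE^\pm=E^\pm T_i$. Since $(C+D)(C-D)=X^{-1}-X$, the element $\Delta$
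equals $E^+E^-$ up to sign, so it commutes with $T_i$. It clearly anticommutes
with $C_j$ and $D_j$. This proves the first claim. If $|a|=|b|$, it gives
\[
\varphi(\Delta ab)=(-1)^{|a|}\varphi(a\Delta b)=\varphi(\Delta ba).
\]
If $|a|\ne|b|$, both ends vanish.

Finally, $C(C-D)=-(C-D)D$ and $D(C-D)=-(C-D)C$, so $E^-\cH=\cH E^-$. The last
claim follows, because $\prod_j(1-X_j)=\pm\mathbf CE^-$ and
$\prod_j(1-X_j^2)=Z\Delta$, with $\mathbf C$ and $Z$ invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forms}\,\textup{(i)}]
By Proposition~\ref{prop:even} and Lemma~\ref{lem:nondeg}, $t$ is a
supersymmetrizing form. By Lemma~\ref{lem:normal}, $a\mapsto t(\Delta a)$ is a
trace. It is non-degenerate when $\Delta$ is invertible.
\end{proof}

\section{Symmetrizing forms at odd level}\label{s:odd}

\noindent\textbf{In this section $f$ is as in \eqref{f1} or \eqref{f2}.}

Put $y_j=X_j+X_j^{-1}$. In the two cases, respectively, let
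\begin{align*}
\tilde f&=(y_1-2)\,p(y_1), & M&=m+1, & P&=\textstyle\prod_j(1-X_j),\\
\tilde f&=(y_1^2-4)\,p(y_1), & M&=m+2, & P&=\textstyle\prod_j(1-X_j^2).
\end{align*}
Then $\tilde f$ is of type \eqref{f0} and level $2M$. Let $\tilde\tau$ and
$\tilde t$ be its forms. We regard all forms as functions on $\cH$.

\begin{prop}\label{prop:odd}
We have $t(a)=\tilde t(\Delta a)$ for all $a\in\cH$.
\end{prop}

\begin{proof}
We claim that $\tilde\tau(Pa)=\tau(a)$. The Laurent polynomial $Pf$ is a
multiple of $\tilde f$, so Lemma~\ref{lem:normal} gives
$P\cH f\cH=\cH Pf\cH\subseteq\cH\tilde f\cH$. Both sides of the claim therefore
factor through $\Hf$, and we may take $a=X^\alpha C^\beta T_w$ with
$0\le\alpha_j<r$. The polynomial $P$ has constant term $1$ and degree $2M-r$ in
each variable. So $Pa$ is already a combination of basis elements of level
$2M$, and its coefficient of $1$ is $\tau(a)$. This proves the claim.

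In both cases $uZ^{-M}P=\Delta$. By Proposition~\ref{prop:even},
\[
t(a)=\tau(au)=\tilde\tau(Pau)=\tilde t(Z^{-M}Pau)=\tilde t(\Delta a).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forms}\,\textup{(ii)} and
\textup{(iii)}]
By Proposition~\ref{prop:odd} and Lemma~\ref{lem:normal}, $t$ is a trace. By
Lemma~\ref{lem:nondeg}, it is a symmetrizing form whenever $u$ is invertible.
In case \eqref{f1} this holds if $U$ is invertible, and in case \eqref{f2} it
always holds.
\end{proof}

\section{Schur elements}\label{s:schur}

\noindent\textbf{From now on $R=\K$, and the Hecke-Clifford parameters are as
in \eqref{params}.} In particular $\epsilon\neq0$.

\subsection{Sergeev algebras, tableaux and simple modules}\label{ss:modules}

The affine Sergeev algebra is generated by the even group algebra
$\K\mathfrak S_n$, commuting even elements $x_j$, and anticommuting odd
involutions $c_j$. The symmetric group permutes the $c_j$ by conjugation, and
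\begin{gather*}
x_jc_j=-c_jx_j,\qquad x_jc_k=c_kx_j\quad(j\neq k),\\
s_ix_i=x_{i+1}s_i-1-c_ic_{i+1},\qquad s_ix_j=x_js_i\quad(j\ne i,i+1).
\end{gather*}
Its cyclotomic quotient of level $r=2m$ or $2m+1$ is defined by the polynomial
$x_1^{r-2m}\prod_{l=1}^m\bigl(x_1^2-Q_l(Q_l+1)\bigr)$, with $Q_l\in\K$. It has
a basis $x^\alpha c^\beta w$ with $0\le\alpha_j<r$ \cite{BK}. Its standard form
$t$ is the coefficient of $(x_1\cdots x_n)^{r-1}$. This form is
supersymmetrizing for even $r$ and symmetrizing for odd $r$
\cite[Theorems 1.2 and 3.10]{LS1}.

We treat the two families together. For Sergeev algebras, $T_i$ and $C_j$ will
stand for $s_i$ and $c_j$. The rest of the dictionary is:
\[
\begin{array}{l|cccccc}
 & y_j & z_j & z_j^2 & c & \res(i,j,l) & \mathtt q(\iota)\\ \hline
\text{Hecke-Clifford} & X_j+X_j^{-1} & X_j^{-1}-X_j & y_j^2-4 & 2
 & Q_lq^{2(j-i)} & \eqref{params}\\
\text{Sergeev} & x_j^2 & x_j & y_j & 1 & Q_l+j-i & \iota(\iota+1)
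\end{array}
\]
The $y_j$ commute with all $z_k$ and $C_k$. The element $z_j$ anticommutes with
$C_j$ and commutes with the other $C_k$. We refer to \eqref{f0} and to the
even-level Sergeev algebras as the \emph{supersymmetric case}, and to the
others as the \emph{symmetric case}.

A \emph{shape} is a tuple of $M$ partitions. There is an ordinary partition for
each of $Q_1,\dots,Q_m$. There is also a strict partition, drawn as a shifted
diagram, for each extra factor $X_1-1$, $X_1+1$ or $x_1$ of the cyclotomic
polynomial; its parameter $Q_l$ is $1$, $-1$ or $0$, respectively. This agrees
with the value of $M$ in Section~\ref{s:odd}. The box $(i,j,l)$ lies in row $i$
and column $j$ of component $l$. It is \emph{diagonal} if $i=j$ and the
component is strict. In any component, the first row has an addable box, and
row $i+1$ has one exactly when row $i$ has a non-diagonal removable box. Hence
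\begin{equation}\label{count}
\#\Add(\mu)=\#\Rem^\circ(\mu)+M\qquad\text{for every shape }\mu.
\end{equation}

The \emph{separation condition} says that $y(\alpha)\ne y(\beta)$ whenever
$\alpha,\beta$ carry consecutive entries of a standard tableau with $n+1$
boxes. It is equivalent to the non-vanishing of the polynomial $P_n$ used in
\cite{LS}; see \cite[Propositions 3.11 and 5.13]{SW}. \textbf{We assume it from
now on.} Since tableaux can be extended, it also holds in smaller ranks. Any
two boxes that are addable or removable for $\mu$ can be made consecutive in a
standard tableau with at most $|\mu|+2$ boxes. Therefore
\begin{equation}\label{distinct}
y\text{ is injective on }\Add(\mu)\cup\Rem(\mu)\qquad\text{if }|\mu|<n.
\end{equation}

We recall the following facts, valid in each rank $k\leq n$, from
\cite[Theorems 4.5, 4.10 and 5.21]{SW} and
\cite[Lemmas 2.7 and 2.27, Theorem 4.8, Proposition 5.6]{LS2}.
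\begin{enumerate}
\item[(S1)] The algebra is split semisimple. Its simple modules $D(\lambda)$
are indexed by the shapes of size $k$, and $D(\lambda)$ has type $\mathtt Q$
exactly when $\ell_\lambda$ is odd.
\item[(S2)] $D(\lambda)$ is a direct sum of subspaces $D_\mt$ of dimension
$2^{k-\lfloor\ell_\lambda/2\rfloor}$, one for each standard tableau $\mt$ of
shape $\lambda$. On $D_\mt$, the element $y_j$ acts by $y(\mt^{-1}(j))$, where
$\mt^{-1}(j)$ is the box containing $j$.
\item[(S3)] If the box $\mt^{-1}(j)$ is not diagonal, then the scalar by which
$z_j^2$ acts on $D_\mt$ is nonzero.
\item[(S4)] In the supersymmetric case, $D_\mt$ has a basis $C^\beta v_\mt$,
$\beta\in\Z_2^k$, with $v_\mt$ even and $z_jv_\mt=\zeta(\mt^{-1}(j))v_\mt$. The
scalar $\zeta(\alpha)$ depends only on the box $\alpha$.
\end{enumerate}
For the Hecke-Clifford modules of \cite{LS2}, $X_j$ acts on $v_\mt$ by a chosen
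root $\mathtt b_+$ of $X+X^{-1}=y(\mt^{-1}(j))$. Thus
$\zeta=\mathtt b_--\mathtt b_+$, where $\mathtt b_-=\mathtt b_+^{-1}$.

In case \eqref{f1}, (S2) and (S3) show that $-2$ is not an eigenvalue of any
$y_j$, so $U$ is invertible. Thus the Schur elements are defined in all cases
and in all ranks $k\le n$.

By \eqref{distinct}, different standard tableaux of size $k$ give different
sequences of eigenvalues. So there are orthogonal idempotents $e_\mt$, which
are polynomials in $y_1,\dots,y_k$, projecting onto the $D_\mt$. If $\ms$ has
shape $\mu$ and size $k-1$, then in rank $k$
\begin{equation}\label{branch}
e_\ms=\sum_{\alpha\in\Add(\mu)}e_{\ms\cup\alpha},
\end{equation}
where $\ms\cup\alpha$ is obtained by placing $k$ in the box $\alpha$.

\subsection{A common trace}

Let $t_k$ be the form $t$ in rank $k$, and let $\Delta_k=z_1\cdots z_k$. Define
\[
\psi_k(a)=\begin{cases}
t_k(\Delta_ka)&\text{in the supersymmetric case},\\
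t_k(a)&\text{in the symmetric case},
\end{cases}
\]
with $\psi_0=\mathrm{id}_\K$. This is always a trace. For even-level Sergeev
algebras, the relations show that $x_1\cdots x_k$ commutes with the $s_i$ and
$x_j$ and anticommutes with the $c_j$, so the argument of
Lemma~\ref{lem:normal} applies.

In the supersymmetric case, $\Delta_k$ acts on $C^\beta v_\mt$ by
$(-1)^{|\beta|}\prod_{\alpha\in\lambda}\zeta(\alpha)$. Using this,
\eqref{expansion}, (S1) and (S2), we find for $\mt$ of shape $\lambda$ and size
$k$ that
\begin{equation}\label{weight}
\psi_k(e_\mt)=\frac{2^k}{s_\lambda}\cdot\begin{cases}
\prod_{\alpha\in\lambda}\zeta(\alpha)&\text{in the supersymmetric case},\\
2^{-\lceil\ell_\lambda/2\rceil}&\text{in the symmetric case}.
\end{cases}
\end{equation}
In particular $\psi_k(e_\mt)$ depends only on $\lambda$. We denote it by
$w(\lambda)$.

\begin{lem}\label{lem:markov}
Let $\phi$ be a polynomial in $y_1,\dots,y_{k-1}$. Then
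\begin{enumerate}
\item[(a)] $\psi_k(\phi\,y_k^j)=c\,\delta_{j,M-1}\,\psi_{k-1}(\phi)$ for
$0\le j<M$;
\item[(b)] $\psi_k(\phi\,z_{k-1}T_{k-1})=0$ if $k\geq2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $h$ denote an element of the affine algebra of rank $k-1$. For Sergeev
algebras, expanding $h$ in the basis of rank $k-1$ gives
\[
t_k(hx_k^j)=\delta_{j,r-1}\,t_{k-1}(h),\qquad t_k(hx_k^js_{k-1})=0
\qquad(0\le j<r).
\]
Both assertions follow, since $r-1=2M-1$ at even level and $r-1=2M-2$ at odd
level.

For Hecke-Clifford algebras we have $\psi_k(a)=\tilde t_k(\Delta_ka)$, where
$\tilde t_k$ is a supertrace of level $2M$. This is Proposition~\ref{prop:odd}
in the symmetric case, and in case \eqref{f0} we take $\tilde t_k=t_k$.
Expanding $h$ in the basis \eqref{shifted} of level $2M$ and rank $k-1$ gives,
for $-M\le j<M$,
\begin{equation}\label{expand}
\tilde t_k(hX_k^j)=\delta_{j,-M}\,\tilde t_{k-1}(h),\qquad
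\tilde t_k(hX_k^jT_{k-1})=0,\qquad \tilde t_k(hC_k)=0.
\end{equation}
Note also that $\tilde t_k(C_iaC_i)=-\tilde t_k(a)$ for even $a$.

For (a), take $h=\Delta_{k-1}\phi$. Conjugation by $C_k$ gives
$\tilde t_k(hX_k^i)=-\tilde t_k(hX_k^{-i})$. Now $z_ky_k^j$ is
$X_k^{-j-1}-X_k^{j+1}$ plus a combination of the $X_k^{-i}-X_k^i$ with
$1\le i\le j$. So (a) follows from \eqref{expand}.

For (b), take $h=\Delta_{k-1}\phi z_{k-1}$, which commutes with $C_{k-1}$. By
\eqref{expand}, \eqref{TX} and the supertrace identity,
\begin{align*}
-\psi_k(\phi z_{k-1}T_{k-1})&=\tilde t_k(hX_kT_{k-1})\\
&=\tilde t_k(X_{k-1}hT_{k-1})+\epsilon\,\tilde t_k(hC_{k-1}X_{k-1}C_k)
+\epsilon\,\tilde t_k(hX_k).
\end{align*}
The first two terms vanish by \eqref{expand}. The third vanishes because $hX_k$
commutes with $C_{k-1}$.
\end{proof}

\subsection{Values on idempotents}

\begin{prop}\label{prop:weights}
For every shape $\mu$ of size $k-1<n$, we have the following identity of
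rational functions in $\xi$:
\[
\sum_{\alpha\in\Add(\mu)}\frac{w(\mu\cup\alpha)}{\xi-y(\alpha)}
=c\,w(\mu)\,\frac{\prod_{\beta\in\Rem^\circ(\mu)}\bigl(\xi-y(\beta)\bigr)}
{\prod_{\alpha\in\Add(\mu)}\bigl(\xi-y(\alpha)\bigr)}.
\]
\end{prop}

\begin{proof}
Call the left side $G(\xi)$. For any standard tableau $\ms$ of shape $\mu$,
\eqref{branch} and Lemma~\ref{lem:markov}(a) give the expansion at infinity
\[
G(\xi)=\sum_{j\geq0}\psi_k(e_\ms y_k^j)\,\xi^{-j-1}
=c\,w(\mu)\,\xi^{-M}+O(\xi^{-M-1}).
\]
By \eqref{count}, the polynomial $G(\xi)\prod_\alpha(\xi-y(\alpha))$ has degree
at most $\#\Rem^\circ(\mu)$, and its coefficient in that degree is $c\,w(\mu)$.
In view of \eqref{distinct}, it remains to prove that $G(y(\beta))=0$ for each
$\beta\in\Rem^\circ(\mu)$.

Choose $\ms$ with $k-1$ in the box $\beta$. Write $T=T_{k-1}$, $z=z_{k-1}$ and
$C=C_{k-1}$. By \eqref{one}, or by the Sergeev relations, $Ty_{k-1}-y_kT$
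equals
\[
\epsilon(X_{k-1}^{-1}-X_k)+\epsilon(X_k^{-1}-X_{k-1}^{-1})CC_k
\qquad\text{or}\qquad -(x_{k-1}+x_k)+(x_{k-1}-x_k)CC_k.
\]
Since $X_{k-1}^{-1}=(y_{k-1}+z)/2$, in both cases
\begin{equation}\label{comm}
Ty_{k-1}-y_kT=\eta z+a+b,
\end{equation}
where $\eta=\epsilon/2$ or $-1$, $a$ commutes with $C$, and $b$ anticommutes
with $z$.

Let $e=e_{\ms\cup\alpha}$; it commutes with $C$ and $z$. Conjugation by $C$
negates $eza$, so $\psi_k(eza)=0$. Also
$\psi_k(ezb)=\psi_k(ebz)=-\psi_k(ezb)$, so $\psi_k(ezb)=0$. By (S3),
$ez^2=\nu e$ for a nonzero scalar $\nu$ depending only on $\beta$. Multiplying
\eqref{comm} on the left by $ez$ and applying the trace $\psi_k$, we obtain
\[
\bigl(y(\beta)-y(\alpha)\bigr)\,\psi_k(ezT)=\eta\nu\,w(\mu\cup\alpha).
\]
Divide by $y(\beta)-y(\alpha)$ and sum over $\alpha$. By \eqref{branch} and
Lemma~\ref{lem:markov}(b),
\[
\eta\nu\,G(y(\beta))=\psi_k(e_\ms zT)=0.\qedhere
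\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schur}]
Take $\mu=\lambda_{k-1}$ in Proposition~\ref{prop:weights} and compare residues
at $\xi=y(\alpha_k)$. This shows that $w(\lambda_k)$ is $c\,w(\lambda_{k-1})$
times the $k$-th factor of \eqref{kappa}. Since $w(\varnothing)=1$, we get
$w(\lambda)=c^n\kappa_\lambda$. So $\kappa_\lambda$ is independent of the
tableau, and it is nonzero by \eqref{distinct}. Substituting into
\eqref{weight}, with $c=2$ or $c=1$, gives the stated formulae.
\end{proof}

\begin{rem}\label{rem:sign}
For the even-level Sergeev algebra, \cite[\S6.3]{LS} states
$s_\lambda=(-2)^n\kappa_\lambda^{-1}\prod_\alpha\mathtt u_+(\res\alpha)$, where
$\mathtt u_+(\res\alpha)$ is a fixed square root of $y(\alpha)$. This is
Theorem~\ref{thm:schur}(ii) for the modules with $\zeta=-\mathtt u_+$. For the
modules with $\zeta=\mathtt u_+$, which is the convention of the idempotents in
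\cite{LS}, the factor $(-1)^n$ should be removed. Indeed, for $n=1$ and $r=2$
we have $t(x_1)=1$ and $\str(x_1)=2\zeta$, so the Schur element is $2\zeta$.
The two conventions differ by $n$ parity shifts.
\end{rem}

\end{document}
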